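# Sharp thresholds for the spectral Turán problem for disjoint cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let F be any disjoint union of even cycles, with 2k vertices in total. We determine the n-vertex F-free graph of maximum spectral radius for all n ≥ max{3k, n₀}, where n₀ is an absolute constant. The bound 3k cannot be replaced by 3k−1. This is new even for a single cycle. For unions of cycles that include an odd cycle, we solve both the spectral and the ordinary Turán problem once n exceeds an explicit constant multiple of |F|. We also find the best constant for the spectral problem when the number of odd cycles is o(n).

## 1. Introduction

Write ρ(G) for the adjacency spectral radius of G. An n-vertex graph is *spectral extremal* for F if it maximises ρ among n-vertex F-free graphs. We use the following graphs.

- S_{n,a} is the join of K_a with an independent set of size n−a.
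- S⁺_{n,a} and S⁺⁺_{n,a} arise from S_{n,a} by adding, respectively, one edge and a maximum matching inside the independent set.
- Y_{n,q} is the join of K_q with the balanced complete bipartite graph on n−q vertices.

### Previous results

Fang, Zhai and Lin [1] proved that, for fixed t, ℓ and sufficiently large n, the unique spectral extremal graph is S⁺⁺_{n,2t−1} for tC₄, S⁺_{n,tℓ−1} for tC_{2ℓ} with ℓ ≥ 3, and Y_{n,t−1} for tC_{2ℓ+1}. They also showed that Y_{n,t−1} maximises the number of edges among tC_{2ℓ+1}-free graphs once n exceeds a bound of order tℓ².

The case of a single cycle C_{2k} was conjectured by Nikiforov [2] and proved by Cioabă, Desai and Tait [3]. Li and Ning [4] asked how large n must be. The best answer we know is that of Kuang, Liu, Sun, Wang and Zeng [5]: for large k it suffices that n ≥ Ck, with an unspecified constant C. Their theorem also covers A_α-matrices, which we do not consider.

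Lei and Li [6] extended the spectral theorem for odd cycles to fixed unions of colour-critical graphs, again for sufficiently large n. For the edge problem, Hou, Li, Liu, Yuan and Zhang [7] allow up to cn copies of a fixed graph, where c depends on that graph. Ning and Zhai [8] proved that, for large n, the condition ρ(G) > √⌊n²/4⌋ forces each single cycle of length at most ((3−√5)/2−ε)n. Their constant is sharp.

### New results

In both theorems the cycles may have different lengths, and their number and lengths may grow with n.

**Theorem 1.** There is an absolute constant n₀ with the following property. Let F be a disjoint union of even cycles with 2k vertices in total, and let n ≥ max{3k, n₀}. Then the unique spectral extremal graph for F is S⁺⁺_{n,k−1} if every cycle of F is a C₄, and S⁺_{n,k−1} otherwise.

**Theorem 2.** Let F be a disjoint union of cycles with f vertices in total. Suppose that exactly t ≥ 1 of the cycles are odd.

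(a) If n ≥ 20f, then Y_{n,t−1} is the unique n-vertex F-free graph with the most edges.

(b) If n ≥ 450f, then Y_{n,t−1} is the unique spectral extremal graph for F.

(c) For every ε > 0 there is c > 0 such that the conclusion of (b) holds whenever n ≥ ((3+√5)/2+ε)f and t ≤ cn.

Section 3 shows that, for large k, the threshold in Theorem 1 is **exactly 3k** for F = C_{2k}, and lies between 3k−2 and 3k for every F. It also shows that the constant in Theorem 2(c) is sharp.

Part (a) lowers the bound of [1] from order tℓ² to the optimal order tℓ. Part (c) applies to tC_{2ℓ+1} for every t once ℓ ≥ ℓ₀(ε); for a single odd cycle, its extremal value is due to [8]. We have not optimised the constants 20 and 450, and n₀ is not explicit.

## 2. Notation and tools

A *Perron vector* is a nonnegative eigenvector x for ρ(G), of unit length unless stated otherwise. Put Q_G(x) = 2Σ_{uv∈E(G)} x_u x_v. For a vertex set U, let x_U be the restriction of x to U, let x(U) = Σ_{u∈U} x_u, and let d_U(v) = |N(v)∩U|.

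By Cauchy–Schwarz, ρx_v ≤ √d(v). The spectral radius is subadditive over partitions of the edge set. Stanley's inequality states that ρ(ρ+1) ≤ 2e(G). In particular, deleting e′ edges lowers ρ by at most √(2e′).

We use Szemerédi's regularity lemma, Hall's theorem, and the following classical results.

- **Erdős–Gallai.** An m-vertex graph with no p-vertex path has at most (p−2)m/2 edges.
- **Bondy–Simonovits.** An m-vertex C_{2ℓ}-free graph has at most 100ℓm^{1+1/ℓ} edges.
- **Sauer–Spencer.** If H₁, H₂ have k vertices and 2Δ(H₁)Δ(H₂) < k, then H₁ embeds in the complement of H₂.
- **Tutte–Berge.** Every graph Γ has a vertex set S such that its matching number equals |S| + Σ_C ⌊|C|/2⌋, summed over the components C of Γ−S.
- **Nosal.** A triangle-free graph satisfies ρ² ≤ e.
- **Erdős–Simonovits.** A triangle-free graph with n vertices and n²/4−o(n²) edges differs from Y_{n,0} in o(n²) edges.
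- **Andrásfai–Erdős–Sós.** An m-vertex triangle-free graph with minimum degree greater than 2m/5 is bipartite.
- **Erdős–Moon** (see [1, Lemma 2.1]). For m ≥ 10t, the graph Y_{m,t−1} is the unique m-vertex tK₃-free graph with the most edges.

We also use the theorem of [1] for tC₄ with t fixed, as stated in the introduction.

Quotient matrices show that ρ(S_{n,a}) is the larger root of

$$r^2=(a-1)r+a(n-a),\tag{1}$$

and that ρ(S⁺⁺_{n,b}) is at most the larger root of

$$g_b(r)=(r-b+1)(r-1)-b(n-b).\tag{2}$$

For 0 < κ ≤ 1/3, let φ(κ) be the positive root of r² = κr + κ(1−κ). Then ρ(S_{n,a})/n → φ(κ) when a/n → κ. The function φ is strictly increasing, and φ(κ) ≥ 2κ with equality only at κ = 1/3. Also φ(κ₀) = 1/2 for κ₀ = (3−√5)/4.

Asymptotic notation refers to sequences with n → ∞. It is uniform over vertices, and assertions are made for all sufficiently large members of the sequence.

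## 3. Constructions and sharpness

Put a = k−1. A 2ℓ-cycle in S⁺_{n,a} uses at least ℓ vertices of K_a. A 4-cycle in S⁺⁺_{n,a} uses at least two. Every odd cycle in Y_{n,t−1} meets K_{t−1}. So the graphs in Theorems 1 and 2 are F-free.

**The conclusion of Theorem 1 fails for every F if k ≥ 3 and 2k ≤ n ≤ 3k−3.** Here g_a(2a) ≥ a−1 > 0, so ρ(S⁺⁺_{n,a}) < 2a. But K_{2k−1} together with isolated vertices is F-free and has spectral radius 2a.

**It fails for F = C_{2k} and n = 3k−1 when k is large.** The spectral radius r of S⁺_{n,a} satisfies

$$(r-2a)(r+a+1)=\frac{2a}{r-1},$$

so r = 2a + (1+o(1))/(3a). The graph K₁ ∨ (K_{2a} ∪ K_{a+1}) has n vertices. It is C_{2k}-free because its blocks have fewer than 2k vertices. Its spectral radius 2a+θ satisfies

$$\theta+\frac{2a\theta}{1+\theta}=\frac{a+1}{a+\theta}.$$

Thus θ = (1+o(1))/(2a), and this graph has the larger spectral radius.

**The constant in Theorem 2(c) is sharp.** Every vertex cover of F has at least f/2 vertices, so S_{n,⌈f/2⌉−1} is F-free. If f ≤ n and lim f/n > 2κ₀, its spectral radius is n/2 + Ω(n). On the other hand, ρ(Y_{n,t−1}) = n/2 + o(n) for t = o(n). Finally, 1/(2κ₀) = (3+√5)/2.

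## 4. A reduction for dense graphs

For a partition V = A∪D∪I, let J(A,D,I) be the graph whose edges are all pairs meeting A and all pairs inside D. The next lemma uses Łuczak's connected-matching method [9], which Ning and Zhai [8] applied to spectral problems.

**Lemma 3.** Let F be a disjoint union of cycles with f ≤ n vertices and t = o(n) odd cycles. Let G be an n-vertex F-free graph. Then G has a spanning subgraph G′ with ρ(G′) ≥ ρ(G)−o(n) such that either

(i) t ≥ 1 and G′ is triangle-free, or

(ii) G′ ⊆ J(A,D,I), where 2|A|+|D| ≤ f+o(n).

*Proof.* Fix a small η > 0. It suffices to prove the statement with errors O(√η)n, and then let η → 0 slowly.

Take an η³-regular partition with r clusters V₁,…,V_r of size m, where 1/η ≤ r ≤ r₀(η). The reduced graph records the regular pairs of density at least η. Delete the O(η)n² edges outside these pairs. Then keep only the edges corresponding to one component Γ of the reduced graph, chosen so that the spectral radius is unchanged. Call the result G′.

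If t ≥ 1 and Γ is triangle-free, then (i) holds. Assume otherwise, and fix a maximum matching of Γ, of size ν. We claim that 2νm(1−2η) < f. Suppose not; we shall embed F.

*Assigning closed walks.* The graph Γ has a spanning closed walk of even length at most 2r. If t ≥ 1, inserting a triangle gives one of odd length at most 2r+3. Assign to each cycle of F a closed walk of the same length, as follows.

- An even cycle of length at most √n goes back and forth along one matching edge.
- An odd cycle of length at most 2r+3 receives a walk within a triangle.
- Every other cycle receives the spanning walk of its parity, padded with back-and-forth steps along matching edges.

Allocate the short even cycles and the individual padding steps one at a time, each to a currently least-used matching edge. They visit each cluster at most f/(2ν)+√n times. All other visits number O(r(√n+t)) = o(n). So each cluster is visited at most (1−η)m times.

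*Embedding the cycles.* We embed them one at a time. Every cluster always has at least ηm unused vertices. Call v *typical to* W if d_W(v) ≥ η|W|/2. If ij ∈ E(Γ) and W ⊆ V_j has size at least η³m, then all but at most η³m vertices of V_i are typical to W.

For a closed walk i₁…i_p, choose an unused v₁ ∈ V_{i₁} typical to the unused parts of both V_{i₂} and V_{i_p}. Reserve a set W of ⌈η³m⌉ unused neighbours of v₁ in V_{i_p}.

For j = 2,…,p−1, choose an unused, unreserved neighbour v_j ∈ V_{i_j} of v_{j−1}. Require it to be typical to the unused part of V_{i_{j+1}} if j < p−1, and to W if j = p−1. There are at least η²m/2−|W|−η³m > 0 choices. Close the cycle with a neighbour of v_{p−1} in W. This embeds F, and the claim follows.

Now apply Tutte–Berge to Γ. Let A be the union of the clusters in S. Let D contain 2⌊|C|/2⌋ clusters from each component C of Γ−S, and let I consist of all other vertices. Then 2|A|+|D| = 2νm ≤ f+O(η)n. In G′ the set I is independent, and each vertex of D has at most m ≤ ηn neighbours in I. Deleting the edges between D and I gives (ii). ∎

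The next lemma is a limiting form of the spectral matching theorem of Feng, Yu and Zhang [10], with the equality cases that we need.

**Lemma 4.** Let 0 < κ ≤ 1/3. Suppose that |A|/n → α, |D|/n → β and ρ(J(A,D,I))/n → r, where 2α+β ≤ 2κ and r ≥ φ(κ). Then either (α,β) = (κ,0), or (α,β,κ) = (0, 2/3, 1/3).

*Proof.* If α = κ, then β = 0. If α = 0, then r = β ≤ 2κ ≤ φ(κ), and equality gives the second alternative.

Suppose 0 < α < κ. Then r−β ≥ 2κ−β ≥ 2α. The eigenvalue equations give r = α + αβ/(r−β) + α(1−α−β)/r. Hence

$$\kappa r+\kappa(1-\kappa)\le r^2=\alpha r+\alpha(1-\alpha)+\frac{\alpha\beta^2}{r-\beta}\le \alpha r+\alpha(1-\alpha)+2(\kappa-\alpha)^2.$$

Rearranging and dividing by κ−α gives r+1+α ≤ 3κ ≤ 1, a contradiction. ∎

## 5. Even cycles: approximate structure

The following estimate belongs to the method of [2, 3]. The integration over level sets also appears in [5].

**Lemma 5.** Let H be a C_{2ℓ}-free graph with at most m vertices and spectral radius σ. Then

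$$\sigma^2\le4\ell m,\qquad \sum_v d(v)^2\le4\ell m^2,\qquad \sigma^3\le3\ell\Delta(H)\sigma+2\ell e(H).$$

*Proof.* Fix a vertex u and a set W. The graph H[N(u)] has no path on 2ℓ−1 vertices. The bipartite graph between N(u) and W∖(N(u)∪{u}) has no path on 2ℓ vertices. By Erdős–Gallai,

$$\sum_{w\in W}|N(u)\cap N(w)|\le d(u)+(2\ell-3)d(u)+(\ell-1)(d(u)+|W|)\le3\ell d(u)+\ell|W|.$$

Taking W = V(H) bounds each row sum of the squared adjacency matrix by 4ℓm. This gives the first two inequalities.

For the third, scale a Perron vector y so that its largest entry is y_u = 1. Apply the estimate to W = {w : y_w > s} and integrate over 0 ≤ s ≤ 1. This gives σ² ≤ 3ℓd(u) + ℓΣ_w y_w. Now use σy_w ≤ d(w). ∎

Let F be a disjoint union of even cycles with 2k vertices. In an F-free graph, choose disjoint copies of the cycles of F until this becomes impossible. We obtain a set S of fewer than 2k vertices whose deletion leaves a C_{2ℓ}-free graph, where C_{2ℓ} is a component of F not yet chosen. By Lemma 5,

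$$\text{every }F\text{-free graph on }m\text{ vertices has }\rho\le4\sqrt{km}.\tag{3}$$

### Setup for the proof of Theorem 1

Suppose Theorem 1 is false. Then there is a sequence of pairs (F,G) with n → ∞ and n ≥ 3k, in which G is spectral extremal but is not the claimed graph S\*.

Passing to a subsequence, assume that k/n → κ ∈ [0,1/3], and that either k → ∞ or F is fixed. If F is fixed, then by [1] it has a cycle of length at least 6. In particular k ≥ 3.

Adding a bridge creates no cycle, so G is connected and its Perron vector x is positive. Put V = V(G), a = k−1, ρ = ρ(G) and ρ₀ = ρ(S_{n,a}). From (1), n ≥ 3a+3 and a ≥ 2, we get

$$\rho>\rho_0\ge\sqrt{a(n-a)},\qquad \rho_0>2a+\tfrac14.\tag{4}$$

**Lemma 6.** Along a subsequence, one of the following holds.

(I) There is a set A of size (1+o(1))a with only o(an) non-adjacent pairs between A and V∖A.

(II) κ = 1/3, and some set D of size 2k+o(n) contains only o(n²) non-adjacent pairs.

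*Proof when κ > 0.* We have ρ ≥ (φ(κ)−o(1))n. Apply Lemma 3, pass to a subsequence, and apply Lemma 4. After deleting o(n²) more edges, we obtain G′ ⊆ G with G′ ⊆ J₀ and ρ(G′) ≥ ρ(J₀)−o(n). Here J₀ is either J(A,∅,V∖A) with |A| = (1+o(1))a, or, with κ = 1/3, the complete graph on a set D of size 2k+o(n).

In both cases J₀ is complete multipartite, so it has exactly one positive eigenvalue. All entries of its Perron vector y are Ω(n^{−1/2}). A Perron vector z of G′ satisfies

$$\rho(J_0)-o(n)\le Q_{J_0}(z)\le\rho(J_0)\langle y,z\rangle^2.$$

Thus ‖y−z‖ = o(1), and so Q_{J₀}(y)−Q_{G′}(y) = o(n). Hence G′ misses only o(n²) edges of J₀.

*Proof when κ = 0.* We prove (I) in three steps.

**Step 1: a small set carries the spectral radius.** Choose S and ℓ as before (3), and put H = G−S.

If F is fixed, we can ensure ℓ ≥ 3. Indeed, suppose F has exactly q ≥ 1 four-cycles. Since 2q−1 < a, (2) and (4) give ρ > ρ(S⁺⁺_{n,2q−1}). By [1], G contains qC₄, and we choose these cycles first.

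If ℓ ≥ 3, then

$$\ell n^{1/\ell}\le2\ell(n/\ell)^{1/3}\le2k^{2/3}n^{1/3}=o(\sqrt{kn}).$$

If ℓ = 2, then k → ∞, and again ℓn^{1/ℓ} = o(√(kn)). By Bondy–Simonovits, e(H) = o(n√(kn)).

Put θ = (k/n)^{1/8}, L = S ∪ {v : d_H(v) ≥ θn} and R = V∖L. Lemma 5 gives |L| ≤ 2k+4k/θ², so |L|² = o(kn). It also shows that σ = ρ(G[R]) satisfies

$$\sigma^3\le3\theta kn\,\sigma+o\big((kn)^{3/2}\big).$$

So both G[L] and G[R] have spectral radius o(√(kn)).

**Step 2: reducing the degrees in R to at most a.** Call a pair in L *light* if it has fewer than k common neighbours in R. We claim that every k-subset X of L has a vertex lying in at least k/4 light pairs within X.

Suppose not. Form a graph on one colour class of F by joining vertices that have a common neighbour. Its maximum degree is at most 2, so by Sauer–Spencer it embeds in the non-light pairs of X. The k vertices of the other colour class can then be placed greedily in R. This gives F ⊆ G, a contradiction.

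Removing such vertices repeatedly shows that every subset of L of size d ≥ k contains at least (d−a)k/4 light pairs. Each light pair lies in the neighbourhoods of fewer than k vertices of R. Therefore

$$\sum_{v\in R}\max\{d_L(v)-a,0\}\le2|L|^2=o(kn).$$

Delete these excess edges. We obtain a bipartite graph M ⊆ G between L and R in which every vertex of R has degree at most a. By Step 1 and (4), ρ(M)² ≥ (1−o(1))an.

**Step 3: the neighbourhoods nearly coincide.** For v ∈ R, let w_v be the indicator vector of N_M(v) divided by √a. Then ‖w_v‖ ≤ 1. There is a nonnegative unit vector z on L with

$$\sum_{v\in R}\langle w_v,z\rangle^2=\rho(M)^2/a\ge(1-o(1))n.$$

Hence Σ_v ‖w_v−z‖² ≤ 2Σ_v (1−⟨w_v,z⟩²) = o(n). Choose v₀ with ‖w_{v₀}−z‖ = o(1), and put A = N_M(v₀). Then |A| = (1−o(1))a and

$$\sum_{v\in R}|A\setminus N_M(v)|\le a\sum_{v\in R}\|w_v-w_{v_0}\|^2=o(an).$$

Since |L| = o(n), this proves (I). ∎

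## 6. Even cycles: the exact result

Put τ = 10⁻⁴. Put γ = 1/10 if k → ∞, and γ = 1/k if F is fixed. Let μ = √n/ρ, so that x_v ≤ μ for all v.

### 6.1. An embedding lemma

Given disjoint sets A₀ and B, a *cherry* is a path bwb′ with b, b′ ∈ B and centre w ∉ A₀. A *long link* is a path bb₁ub₂b′ with u ∈ A₀ and the other four vertices in B.

**Lemma 7.** Let p = k−|A₀| satisfy 0 ≤ p ≤ 1+o(k). Suppose every vertex of A₀ has o(n) non-neighbours in B, and every vertex of B has at most γa non-neighbours in A₀. Then F ⊆ G in each of the following cases.

(i) |B| ≥ n/2 and there are p disjoint cherries. If F has a cycle of length at least 6, one of the cherries may be replaced by a long link.

(ii) κ = 1/3, |B| = k, and there are p disjoint cherries with centres outside B.

*Proof.* Let X₁, X₂ be the colour classes of F, each of size k. Identify the p given paths with paths of F that have their ends in X₂ and lie at pairwise distance at least 4. This is possible since p ≤ 1+o(k); place the long link first, if there is one. The unmapped vertices of X₁ and the unused vertices of A₀ are now equal in number.

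Each path has one or two outside neighbours in F. Map them to unused vertices of A₀ adjacent to both ends of the path. If F is fixed, then B is complete to A₀, so this is possible. If k → ∞, the two ends have at least k/2 common neighbours in A₀, and only o(k) of these are ever used in this step. Map the rest of X₁ bijectively to the rest of A₀.

Each remaining vertex of X₂ has both of its neighbours mapped into A₀. So all but o(n) vertices of B are suitable images for it. In case (i) we finish greedily, because at most k+p ≤ n/3+o(n) vertices of B are used.

In case (ii), exactly k−2p vertices remain in each of X₂ and B. Each vertex of B is unsuitable for at most 2γa ≤ k/5 vertices of X₂. The bipartite graph of suitable pairs therefore has minimum degree at least (k−2p)/2. By Hall's theorem it has a perfect matching. ∎

### 6.2. Case (I) is impossible

Discard o(a) vertices from the set in (I) to obtain A₀ with a−o(a) ≤ |A₀| ≤ a, such that each vertex of A₀ has o(n) non-neighbours outside A₀.

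Let B consist of the vertices outside A₀ with at most γa non-neighbours in A₀. Then |V∖(A₀∪B)| = o(n), and so |B| ≥ n/2. By Lemma 7(i), there do not exist k−|A₀| disjoint cherries.

Let A₁ = {v ∉ A₀ : d_B(v) ≥ τn}. Any o(n) vertices of A₁ are the centres of disjoint cherries whose ends avoid any prescribed o(n) vertices. Hence |A₁| ≤ a−|A₀|. From now on put

$$A=A_0\cup A_1,\qquad R=V\setminus A,\qquad s=a-|A|,$$

so that 0 ≤ s = o(a).

For the same reason, a maximal family of disjoint cherries in G[R] has at most s members. Let T be its vertex set, and put B′ = (B∩R)∖T and Z = R∖(B∪T). Then R is the disjoint union of T, B′ and Z, and the following hold.

1. |T| ≤ 3s, and each vertex of T has at most 2τn neighbours in R.
2. Each vertex of B′∪Z has at most one neighbour in B′, by maximality.
3. |Z| = o(n), and each vertex of Z has more than γa non-neighbours in A₀.
4. If s = 0 and F has a cycle of length at least 6, then G[B′] has at most one edge.

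For item 4, two edges of G[B′] would be disjoint by item 2, and would extend to a long link. Together with the cherries centred in A₁, this contradicts Lemma 7(i).

**Entries on A₀.** Split the edges of G−A₀ into those meeting A₁∪T, those inside Z, those between Z and B′, and those inside B′. By (3) and (4),

$$\rho(G-A_0)\le\sqrt{2|A_1\cup T|n}+4\sqrt{k|Z|}+\sqrt{2|Z|}+1=o(\rho).$$

Thus ρ = Q_G(x) ≤ o(ρ) + 2ρ‖x_{A₀}‖². It follows that ‖x_{A₀}‖² ≥ 1/3, and so x(A₀) ≥ 1/(3μ).

Any two vertices of A₀, equal or not, have at least n/2 common neighbours. So for u ∈ A₀ we have ρ²x_u ≥ (n/2)x(A₀), which gives

$$x_u\ge\mu/6.\tag{5}$$

**Repairing Z.** Obtain G₁ from G by deleting all edges inside Z and between Z and B′, and then joining Z completely to A₀. By item 3 and (5), the added edges increase Q(x) by at least (γ/3)aμ·x(Z).

Each vertex of Z has O(a) neighbours outside Z. The eigenvalue equations therefore give

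$$\rho\|x_Z\|^2\le\rho(G[Z])\|x_Z\|^2+O(a\mu)\,x(Z).$$

Since ρ(G[Z]) = o(ρ), the edges inside Z contribute o(aμ)x(Z) to Q_G(x).

For b ∈ B′ we have x_b ≤ √(a+o(n))/ρ = o(aμ). By item 2, the edges between Z and B′ also contribute o(aμ)x(Z). Consequently

$$Q_{G_1}(x)\ge\rho,\quad\text{with strict inequality if }Z\ne\varnothing.\tag{6}$$

**Suppose s = 0.** Then T is empty, and items 2 and 4 show that G₁ ⊆ S\*. Since ρ ≥ ρ(S\*), (6) forces Z = ∅. So G = G₁ ⊆ S\*, and hence G ≅ S\*. This contradicts the choice of G.

**Suppose s ≥ 1.** Put b = a−s ≥ 1. Deleting the edges of G₁[R] that meet T leaves a subgraph of S⁺⁺_{n,b}. By item 1 and Cauchy–Schwarz, these edges contribute at most

$$6s\mu\sqrt{2\tau n}<\frac{sn}{6\rho_0}$$

to Q_{G₁}(x). So ρ < ρ₁ + sn/(6ρ₀), where ρ₁ is the larger root of g_b. By (1),

$$g_b(\rho_0)=(s-1)\rho_0+(b-1)+s(n-a-b)\ge sn/3.$$

Since ρ₀ > b, this gives ρ₁ < ρ₀. Moreover,

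$$g_b(\rho_0)=(\rho_0-\rho_1)(\rho_0+\rho_1-b)\le2\rho_0(\rho_0-\rho_1).$$

Hence ρ₀−ρ₁ ≥ sn/(6ρ₀). Therefore ρ < ρ₀, contradicting (4).

### 6.3. Case (II) is impossible

Discard o(n) vertices from D so that |D| < 2k and each vertex of D has o(n) non-neighbours in D. Let P ⊇ D be the set of all vertices with at most γa non-neighbours in D. In this subsection a cherry has its ends in P and its centre outside P.

We claim that |P| < 2k and that there do not exist 2k−|P| disjoint cherries. Suppose otherwise. If |P| > 2k, first shrink P to 2k vertices while keeping D. Put p = 2k−|P| = o(n). Choose A₀ ⊆ D of size k−p avoiding the p cherries, and put B = P∖A₀. Then Lemma 7(ii) gives F ⊆ G, which proves the claim.

Let U = {v ∉ P : d_P(v) ≥ τn}, and put u = |U|, K = P∪U, R = V∖K and s = 2k−1−|K|. As in Section 6.2, the vertices of U supply disjoint cherries. So s ≥ 0, both s and u are o(n), and a maximal family of disjoint cherries centred in R has at most s members.

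The centres of this family have at most 2τn neighbours in K each. By maximality, every other vertex of R has at most 2s+u+1 neighbours in K. Thus

$$\sum_{v\in R}d_K(v)^2\le\big(4\tau^2s+o(s+u+1)\big)n^2.\tag{7}$$

Since κ = 1/3, (4) gives μ² ≤ 3/n and ρ−|R| ≥ n/4. Define a vector h on R by h_v = x(N(v)∩K), so that h_v² ≤ 3d_K(v)²/n. The eigenvalue equations on R and (7) give ‖x_R‖ ≤ 4‖h‖/n = o(1). The equations on K give

$$\rho\|x_K\|^2\le\rho(G[K])\|x_K\|^2+\langle h,x_R\rangle.$$

Write ρ_K = ρ(G[K]). Using (7) again,

$$\rho\le\rho_K+5\|h\|^2/n\le\rho_K+60\tau^2s+o(s+u+1).$$

Each vertex of U has more than a/10 non-neighbours in D. By Stanley's inequality,

$$(|K|-1-\rho_K)(|K|+\rho_K)\ge|K|(|K|-1)-2e(G[K])\ge ua/5.$$

Since |K|+ρ_K ≤ 4k, we get ρ_K ≤ |K|−1−u/25. Altogether,

$$\rho\le2a-s-\frac{u}{25}+60\tau^2s+o(s+u+1)\le2a+o(1).$$

This contradicts (4) and completes the proof of Theorem 1. ∎

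## 7. Unions containing an odd cycle

Throughout this section F, f and t are as in Theorem 2, so f ≥ 3t. The first lemma adapts the three-path argument of [1, Lemma 3.1].

**Lemma 8.** If an m-vertex graph G has minimum degree δ ≥ m/3+f and contains tK₃, then it contains F.

*Proof.* Reserve one triangle for each odd cycle of F. Triangles of F need no further work. Build the other cycles one at a time, avoiding the cycles already built and the other reserved triangles.

For C_{2ℓ+1}, grow three disjoint paths of length ℓ−1, one from each vertex of its triangle. For C_{2ℓ}, grow three paths of length ℓ−1 from one new vertex, disjoint apart from that vertex. The set U of occupied vertices always satisfies |U| ≤ 3f/2 < δ, so this can be done greedily.

The three far ends send at least 3(δ−|U|+1) > m−|U| edges to vertices outside U. So two of them have a common neighbour outside U, which closes the required cycle. Release the unused path and continue. ∎

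**Proof of Theorem 2(a).** Let G be F-free with e(G) ≥ e(Y_{n,t−1}) ≥ ⌊n²/4⌋. While the current graph has j > 7f vertices and a vertex of degree less than j/3+f, delete that vertex.

If we reached 7f vertices, then f ≤ n/20 and n ≥ 60 would give

$$e(G)\le\binom{7f}{2}+\sum_{j=7f+1}^n\Big(\frac j3+f\Big)\le\frac{n^2+n}6+fn+\frac{28}3f^2\le0.24n^2+\frac n6<\Big\lfloor\frac{n^2}4\Big\rfloor.$$

So the process stops at a graph on m > 7f vertices, which is tK₃-free by Lemma 8. By Erdős–Moon it has at most e(Y_{m,t−1}) edges, with equality only if it is Y_{m,t−1}.

For j > 7f we have e(Y_{j,t−1})−e(Y_{j−1,t−1}) ≥ (j−1)/2 ≥ j/3+f. Any deletion would therefore force e(G) < e(Y_{n,t−1}). So m = n and G ≅ Y_{n,t−1}. ∎

Write y(m,q) = ρ(Y_{m,q}), and note that y(m,q) ≥ (m−1)/2.

**Lemma 9.** Among the m-vertex graphs K_q ∨ K_{n₁,n₂}, the graph Y_{m,q} uniquely maximises ρ. Moreover, if m ≥ 150(q+1), then

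$$y(m+1,q)\ge y(m,q)+0.45,\qquad y(m,q+1)\ge y(m,q)+0.9.$$

*Proof.* In a complete multipartite graph with part sizes n_i, the Perron entries are proportional to 1/(ρ+n_i), and Σ n_i/(ρ+n_i) = 1. The first assertion follows from the strict concavity of s ↦ s/(ρ+s).

In Y_{m,q}, take v in the smaller side of the bipartite graph, of size n₁. No Perron entry exceeds 2x_v, and those outside K_q are at most x_v. So x_v² ≥ 1/(m+3q).

Duplicating v together with its entry produces Y_{m+1,q}. This raises the Rayleigh quotient by

$$\frac{\rho x_v^2}{1+x_v^2}\ge\frac{m-1}{2(m+3q+1)}\ge0.45.$$

Joining v instead to the rest of its side produces K_{q+1} ∨ K_{n₁−1,n₂}. This raises Q(x) by 2(n₁−1)x_v² ≥ (m−q−3)/(m+3q) ≥ 0.9. ∎

**Lemma 10.** Let G be a tK₃-free graph on m ≥ 150t vertices with minimum degree greater than 3(m−1)/7. If ρ(G) ≥ y(m,t−1), then G ≅ Y_{m,t−1}.

*Proof.* The minimum degree exceeds 0.425m. Let S be the vertex set of a maximal family of disjoint triangles, so |S| < 3t ≤ 0.02m. By Andrásfai–Erdős–Sós, G−S is bipartite, with parts X₁ and X₂.

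Each part is independent, so it has at most 0.575m vertices. Each vertex in one part has at least 0.405m neighbours in the other, and hence at most 0.17m non-neighbours there.

Let W consist of the vertices of S with at least 3t neighbours in each part. A vertex v ∈ W has at least 0.2m neighbours in one part. So each of its neighbours in the other part has at least 0.03m ≥ 3t common neighbours with v.

Add each vertex of S∖W to a part X_i in which it has fewer than 3t neighbours. Let H consist of the edges inside the two enlarged parts. Then Δ(H) < 6t. Each vertex outside W has at least 0.385m neighbours in the opposite original part. So the ends of any edge of H have at least 0.195m ≥ 3t common neighbours.

It follows that any t disjoint objects, each a vertex of W or an edge of H, extend greedily to t disjoint triangles. Hence s = t−1−|W| is nonnegative and H has matching number at most s. Thus e(H) ≤ 12st.

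Every Perron entry of G satisfies x_v² ≤ (m−1)/ρ(G)² ≤ 4/(m−1). By Lemma 9,

$$\rho(G)\le y(m,t-1-s)+\frac{96st}{m-1}\le y(m,t-1)-0.9s+0.65s.$$

So s = 0 and H has no edges. The first assertion of Lemma 9 now gives G ≅ Y_{m,t−1}. ∎

Next we use Nikiforov's method of deleting a vertex with least Perron entry [11].

**Lemma 11.** If G has j ≥ 2 vertices and minimum degree δ ≤ 3(j−1)/7, then ρ(G−v) ≥ ρ(G)−0.434 for some vertex v.

*Proof.* Put ρ = ρ(G), and let z = x_v be a least entry of a Perron vector. Restricting this vector to G−v gives ρ−ρ(G−v) ≤ ρz²/(1−z²).

Cauchy–Schwarz at a vertex of degree δ gives ρ²z² ≤ δ(1−(j−δ)z²). If δ = 0, then ρz = 0 and we are done. Otherwise

$$\frac{\rho z^2}{1-z^2}\le\frac{\rho\delta}{\rho^2+\delta(j-1-\delta)}\le\frac12\sqrt{\frac{\delta}{j-1-\delta}}\le\frac{\sqrt3}4<0.434.\qquad∎$$

**Proof of Theorem 2(b) and (c).** Let G be F-free with ρ(G) ≥ y(n,t−1). Delete vertices by Lemma 11 for as long as possible. We obtain an induced subgraph G₀ on m vertices with

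$$m-1\ge\rho(G_0)\ge y(n,t-1)-0.434(n-m).\tag{8}$$

Since y(n,t−1) ≥ (n−1)/2, this gives m ≥ n/9. The minimum degree of G₀ exceeds 3(m−1)/7. Also m ≥ 150t, both in (b) and, for small c, in (c).

*It suffices to show that G₀ is tK₃-free.* Indeed, Lemmas 10 and 9 then give

$$\rho(G_0)\le y(m,t-1)\le y(n,t-1)-0.45(n-m).$$

With (8) this forces m = n, and Lemma 10 gives G ≅ Y_{n,t−1}.

In (b) we have m ≥ 50f, so the minimum degree of G₀ exceeds m/3+f. By Lemma 8, G₀ is tK₃-free. This proves (b).

For (c), suppose there is a sequence of counterexamples with ε fixed and t/n → 0. Then n → ∞ and limsup f/n < 2κ₀ < 0.4. Apply Lemma 3 to G. Since φ(κ₀) = 1/2, Lemma 4 with κ = κ₀ rules out alternative (ii).

So G has a triangle-free subgraph of spectral radius at least n/2−o(n). By Nosal and Erdős–Simonovits, there are disjoint sets X₁, X₂ ⊆ V(G) of size n/2−o(n) such that each vertex of either set has o(n) non-neighbours in the other.

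Every vertex of G₀ has degree at least 0.425n/9. It therefore has, in G, at least n/50 neighbours in X₁ or at least n/50 neighbours in X₂. In each triangle of G₀, two vertices have this property for the same set X_i.

Suppose G₀ has t disjoint triangles, and assign them to the odd cycles of F. Keep those assigned to triangles of F. In each of the others, extend an edge to a path of length 3 with both ends in the same X_i. Since t = o(n), these paths and the kept triangles can be chosen disjoint.

Any two vertices of X_i have n/2−o(n) common neighbours in X_{3−i}, while f < 0.4n. So we can greedily close each path by an alternating path of the required even length. In the same way we embed the even cycles of F between X₁ and X₂. This gives F ⊆ G, a contradiction. Hence G₀ is tK₃-free, which proves (c). ∎
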